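\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\bigskip\par\noindent{\bf #1}\par\nobreak\medskip}
\newenvironment{st}[1]{\medskip\par\noindent{\bf #1.} \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}}{\ $\square$\par\medskip}

\begin{document}

\noindent{\bf THE LOCAL PRODUCT THEOREM FOR SMOOTH BIHAMILTONIAN STRUCTURES AT ARBITRARY POINTS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}

Turiel's local product theorem decomposes a bihamiltonian structure into a Kronecker factor and a symplectic factor near regular points, when the structure is analytic or has real eigenvalues. We prove a product theorem that needs no regularity hypothesis and covers the $C^\infty$ category. A germ can split only if it is isotrivial, that is, if its symplectic factors form a locally trivial family. This condition is sufficient for every analytic germ. It is sufficient for a $C^\infty$ germ if its real eigenvalues stay real nearby and, when there are non-real eigenvalues, the common kernel of the two brackets is spanned by differentials of common Casimirs.

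We also determine all linear types, and all germs of the symplectic factor, for which isotriviality forces a $C^\infty$ splitting. A new obstruction appears: we give a structure on $\R^7$, with zero as its only eigenvalue at the origin, which splits if and only if an arbitrary function in its definition is real analytic.

\head{Introduction}

A bihamiltonian structure is a pair $(\La,\La_1)$ of Poisson structures all of whose linear combinations are Poisson. At each point it is a product of Kronecker blocks, which have odd dimension, and of a symplectic factor, which carries the eigenvalues \cite{GZ}. We say that the structure {\it splits} at $p$ if near $p$ it is the product of a Kronecker structure of constant rank and a symplectic one.

Turiel \cite[theorem 7.1]{T2} proved that the structure splits at a {\it regular} point if a necessary condition on the characteristic polynomial holds, and if the structure is analytic or has only real eigenvalues. Regularity requires, among other things, that the Jordan type be locally constant. He also gave a $C^\infty$ counter-example of dimension 12, with non-real eigenvalues, based on Lewy's equation \cite{T2,T3}. Non-regular points were left aside. Kozlov has applied the theorem to Lie algebras \cite{K1}, and has separated the eigenvalues on Turiel's quotient in the smooth case \cite{K2}. For symplectic pairs, regular points are classified in \cite{T1}, and analytic differentially non-degenerate singular points in \cite[theorem 6.3]{BKM}.

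Our purpose is to remove the regularity hypothesis, in particular in the $C^\infty$ category. The symplectic factors fit together into a family of symplectic bihamiltonian manifolds, and splitting forces this family to be locally trivial. We call this property {\it isotriviality}. At regular points it is equivalent to Turiel's condition. Theorem 5.1 says that it is equivalent to splitting at {\it every} point of an analytic structure, and at every point $p$ of a $C^\infty$ structure such that:

\smallskip
(a) the eigenvalues that are real at $p$ stay real near $p$;

(b) if some eigenvalue is non-real at $p$, then $\Ker\La(p)\cap\Ker\La_1(p)$ is spanned by differentials of common Casimirs.
\smallskip

\noindent Eigenvalues may collide or have critical points, and the Jordan and Kronecker types may jump. Turiel's theorem is a special case, and is not used in the proof.

We also find how far this can be pushed. Isotriviality implies splitting for all $C^\infty$ germs of a given linear type at $p$ in exactly two cases (theorem 6.1). Either all Kronecker blocks have dimension one; or the real eigenvalues are simple, and a non-real eigenvalue does not occur together with a Kronecker block of dimension one. Theorem 6.2 answers the same question when the germ of the symplectic factor is prescribed, and shows that every non-zero Kronecker germ gives rise to a counter-example. We do not characterize the individual $C^\infty$ germs that split although they violate (a) or (b), beyond reducing the question to equation (4) below.

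The method is to express splitting as the existence of a flat connection. We solve the equations for this connection with a free spectral parameter $\la$, and then substitute the recursion operator for $\la$. The quotient on which this takes place is Turiel's. The functional calculus is a variant, for vector fields, of that of Nijenhuis operators \cite{BKM}. The treatment of non-real eigenvalues adapts the theorem of Koszul and Malgrange \cite{KM}.

Section 1 sets up the connection, section 2 the substitution, and section 3 solves the equations. Section 4 gives criteria for isotriviality. The product theorem is in section 5 and the counter-examples are in section 6. An appendix contains a lemma on the $\bar\pa$-equation.

\head{1. The quotient of a bihamiltonian structure and its twist}

All objects are germs, of class $C^\infty$, real analytic or holomorphic. We write $\La\alpha=\La(\alpha,\cdot)$ and $\Pi_\la=\La-\la\La_1$, and choose the generators of the pencil so that $\La_1$ has maximal rank at $p\in M$. Throughout we assume the following, which is necessary for splitting:

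\smallskip
(H) {\it the rank of the pencil and the dimension $2m$ of its symplectic factor are constant near $p$.}
\smallskip

Call $\la$ {\it generic} if $\Pi_\la(p)$ has maximal rank. We recall three consequences of (H) from \cite[\S1.1]{T2}.

\smallskip
(F1) The kernels of the generic $\Pi_\la$ span the annihilator of a foliation $\cA_1$, the primary axis. Its local leaf space $N$ has coordinates each of which is a Casimir of some generic $\Pi_c$ with $c\ne0$.

(F2) Functions on $N$ commute for both brackets. The bivector $\La_1$ and all the $\Pi_\la$, $\la\in\C$, map $T^*N$ onto the same foliation $\cA_2\subset\cA_1$ (after complexification if necessary). Its dimension $k$ is zero exactly when all Kronecker blocks have dimension one. The common kernel of $\La$ and $\La_1$ lies in $T^*N$, and its dimension is the number of such blocks.

(F3) The functions on $P=M/\cA_2$ are those that commute with all functions on $N$. Both brackets descend to $P$, where they are tangent to the fibres of $P\to N$. These fibres have dimension $2m$, and the pair induced on them is, point by point, the symplectic factor.
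\smallskip

On the fibres let $\omega$ be the inverse of $\La_1$ and let $L=\La\La_1^{-1}$. The operator $L$ is $\omega$-self-adjoint and has no Nijenhuis torsion. The inverse of $\Pi_\la$ is the fibrewise closed form
$$\omega_\la=\omega((L-\la)^{-1}\cdot,\cdot),$$
and $\omega(L\cdot,\cdot)$ is fibrewise closed too. We have $\det(\la-L)=\varphi(\la)^2$ with $\varphi$ monic of degree $m$. The eigenvalues, or {\it roots}, and their multiplicities are those of $\varphi$.

\medskip\noindent{\bf Definition.} The structure is {\it isotrivial} at $p$ if (H) holds and $P$ has coordinates $(x,z)$, where $x$ are coordinates on $N$, such that both brackets of the $z_i$ depend only on $z$. Then $P=N\times S$, where $(S,\omega,L)$ is a symplectic bihamiltonian germ at a point $s_0$, called the {\it fibre}.\medskip

A structure that splits is isotrivial: take for $z$ coordinates on the symplectic factor. For the rest of this section we assume isotriviality.

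A {\it symmetry} is a vector field on $S$ that preserves $\omega$ and $L$. If $\eta$ is a symmetry, so is $L\eta$, because $\cL_{L\eta}L=L\cL_\eta L=0$ and $\cL_{L\eta}\omega=\cL_\eta(\omega(L\cdot,\cdot))=0$. Moreover
\begin{equation}
[L\xi,\eta]=L[\xi,\eta]\quad\text{for every vector field }\xi .
\end{equation}

Choose Casimirs $t_a$ of generic $\Pi_{c_a}$, with $c_a\neq0$, such that the fields $Y_a=\La_1dt_a$, $1\le a\le k$, form a basis of $\cA_2$. These fields commute and are hamiltonian for both brackets. Together with the $Z^i=\La_1dz_i$ they form a basis of $\cA_1$. For a function $u$ on $P$ put $d_zu=\sum(\pa u/\pa z_i)dz_i$.

\begin{st}{Lemma 1.1} There are vector fields $A_a,B_a$ on $N$, and symmetries $X_a$ depending on $x\in N$, such that for every function $u$ on $P$
\begin{equation}
\begin{aligned}
\La_1du&=\La_1d_zu+\textstyle\sum_a(B_au)Y_a,\\
\La\, du&=\La_1(d_zu\circ L)+\textstyle\sum_a(A_au+X_au)Y_a .
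\end{aligned}
\end{equation}
The fields $D_a(\la)=A_a-\la B_a$ commute. They are linearly independent for each $\la\in\C$, and so are the $B_a$. Finally, letting $A_a,B_a$ differentiate with respect to $x$,
\begin{equation}
A_aX_b-A_bX_a+[X_a,X_b]=L(B_aX_b-B_bX_a).
\end{equation}
\end{st}

\begin{pf} Both hamiltonian fields of $u$ lie in $\cA_1$. Projecting them to $P$ gives their components along the $Z^i$. They commute with the $Y_b$, so their components along $Y_a$ are functions on $P$. These are derivations in $u$, say $B_au$ and $\tilde A_au$, and $B_az_i=0$.

If $u$ is a function on $N$, then $\La_1du$ commutes with the $Z^i$, so $B_au$ is a function on $N$. If moreover $u$ is a Casimir of $\Pi_c$, then $\tilde A_au=cB_au$. By (F1), $\tilde A_a=A_a+X_a$ with $A_a$ a field on $N$ and $X_a$ vertical. This proves (2).

For $u$ on $N$ we have $\Pi_\la du=\sum(D_a(\la)u)Y_a$, so independence follows from (F2). For generic $\la$ the $D_a(\la)$ span the foliation defined by the Casimirs of $\Pi_\la$, and $D_a(\la)t_b=(c_b-\la)\delta_{ab}$. Hence they commute for almost all $\la$, and therefore for all $\la$.

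For functions $u,v$ on $S$, compare the components along $Y_a$ in the identity $[\Pi_\la du,\Pi_\la dv]=\Pi_\la d\{u,v\}_\la$. The result is
$$\{u,X_av\}_\la+\{X_au,v\}_\la=X_a\{u,v\}_\la,$$
so $X_a$ is a symmetry.

Let $\delta,\delta_1$ be the Poisson differentials on multivector fields, normalized by $\delta u=\La du$ and $\delta_1u=\La_1du$. They have square zero, anticommute, and kill the $Y_a$. With the summation convention, $\delta z_i=L^i_jZ^j+X^i_bY_b$. Modulo the ideal generated by the $Z^j$ we get
$$\delta Z^j=-\delta_1\delta z_j\equiv-(B_aX_b^j)\,Y_a\wedge Y_b,$$
$$0=\delta^2z_i\equiv(A_aX^i_b+X_aX^i_b-L^i_jB_aX^j_b)\,Y_a\wedge Y_b .$$
This is (3).
\end{pf}

We call $(X_a)$ the {\it twist}. A {\it connection} is a form $\Gamma=\sum\Gamma_i\,dx_i$ whose coefficients are symmetries depending on $x$. It is {\it flat} if the fields $\pa_i+\Gamma_i$ commute, where $\pa_i=\pa/\pa x_i$.

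\begin{st}{Proposition 1.1} An isotrivial structure splits if and only if there is a flat connection $\Gamma$ such that
\begin{equation}
\Gamma(A_a)-L\,\Gamma(B_a)=X_a,\qquad a=1,\dots,k.
\end{equation}
Here $A_a,B_a,X_a$ may be defined by (2) for any frame $(Y_a)$ of $\cA_2$ in which (2) holds.
\end{st}

\begin{pf} Flat connections correspond to foliations $z'=\mathrm{const}$ of $P$, where $z'$ are fibre coordinates whose brackets depend only on $z'$. The correspondence is $(\pa_i+\Gamma_i)z'=0$. For $\alpha\in T^*S$ put $\Theta\alpha=\La_1\alpha-\sum\alpha(\Gamma(B_a))Y_a$. If $u$ is a function of $z'$, then (2) reads
$$\La_1du=\Theta(d_zu),$$
$$\La du=\Theta(d_zu\circ L)+\textstyle\sum_ad_zu\bigl(X_a-\Gamma(A_a)+L\Gamma(B_a)\bigr)Y_a .$$
So (4) says that the fields $\La dz_i'$ lie in the distribution $\mathcal G$ spanned by the $\La_1dz'_i$. This is true for coordinates $z'$ on the symplectic factor of a product.

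Conversely, suppose it is true. The distribution $\mathcal G$ is involutive and complementary to $\Ker dz'$, and it is spanned by the $\Pi_\la dz'_i$ for generic $\la$. Complete $z'$ to a coordinate system on $M$ by first integrals $y$ of $\mathcal G$. Then $\{y_i,z'_j\}_\la=0$, and by the Jacobi identity $\{y_i,y_j\}_\la$ is a function of $y$. Thus the structure is a product. The factor with coordinates $z'$ is symplectic of dimension $2m$, so the other one is Kronecker.
\end{pf}

\head{2. Substituting the recursion operator for the parameter}

In this section isotriviality is not assumed unless we say so. We first separate the roots. The manifold $P$ is a fibred product over $N$, with one factor for each distinct root of $\varphi(p)$, conjugate roots being taken together in the real case (\cite[appendix]{T2}, \cite[theorem 4.3]{K2}). It is isotrivial if and only if each factor is. In that case $S$ is a product, a symmetry of $S$ is a sum of symmetries of the factors, and (3), (4) decouple.

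We may therefore work on the factor of one root $\la_0$. If the structure is real analytic and $\la_0$ is not real, we complexify, solve our problem on the factor of $\la_0$, and take the conjugate solution on the factor of $\bar\la_0$. There remain three settings to consider.

\smallskip
(A) The structure is holomorphic, or it is real analytic and $\la_0$ is real.

(R) The structure is $C^\infty$, and all roots of the factor are real near $p$.

(C) The structure is $C^\infty$, and $\la_0$ is not real.
\smallskip

We shall use Nirenberg's complex Frobenius theorem \cite{N1}: if $\cV$ and $\cV+\bar\cV$ are involutive subbundles of a complexified tangent bundle, then $\cV$ is locally spanned by some of the fields $\pa/\pa t_j$, $\pa/\pa\bar w_l$ of a system of real and complex coordinates.

In setting (C), apply to $L$ the function equal to $i$ near $\la_0$ and to $-i$ near $\bar\la_0$. This gives a complex structure $J$ on the fibres, for which $L$ is holomorphic \cite[\S3.3]{BKM}. By Nirenberg's theorem there are fibrewise holomorphic coordinates $z$, smooth in $x$. The form $\omega-i\omega(J\cdot,\cdot)$ has type $(2,0)$ and closed real part, so it is holomorphic symplectic. We call it $\omega$ again, regard $L$ as complex linear with spectrum near $\la_0$, and define $\omega_\la$, $\Pi_\la$, $\varphi$ accordingly. Symmetries preserve $J$, so they are the holomorphic fields that preserve the new $\omega$ and $L$. In setting (C), all functions will be smooth and holomorphic in $z$.

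A {\it family} is a germ of vertical vector field $\xi$ on $P$ that depends on a parameter $\la$ near $\la_0$. The dependence is analytic in (A), smooth with $\la$ real in (R), and holomorphic in (C).

\begin{st}{Lemma 2.1} Every family has a unique decomposition
$$\xi=(L-\la)W+\xi^L,$$
where $W$ is a family and $\xi^L$ is independent of $\la$. Moreover:

(1) If $\varepsilon\in\{0,1\}$ and $\varepsilon\pa_i+\xi$ preserves $\Pi_\la$ for every $\la$, then $\varepsilon\pa_i+\xi^L$ preserves both brackets of $P$.

(2) In the isotrivial case, for families of symmetries $\xi,\eta$, the field $\xi^L$ is a symmetry and
$$(\la\xi)^L=L\xi^L,\qquad(\pa_i\xi)^L=\pa_i\xi^L,\qquad[\xi,\eta]^L=[\xi^L,\eta^L].$$
\end{st}

\begin{pf} Divide the components of $\xi$ by $\det(\la-L)$, with remainders polynomial in $\la$. This uses Weierstrass division in (A), Malgrange's division theorem \cite[chapter V]{Ma} in (R), and Cauchy's formula in (C). Both $\det(\la-L)\cdot\mathrm{Id}$ and $\la^j-L^j$ are multiples of $L-\la$, so a decomposition exists.

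Fix a point of $P$ near the base point. A rational function of $\la$ whose poles are among the roots, and which vanishes at infinity, is zero if it agrees near $\la_0$ with a function without poles. Indeed, all the roots lie in the domain of the parameter. In (A) we let $\la$ be complex for this purpose; in (R) this is where reality of the roots is used. Applying this principle to $W=-(L-\la)^{-1}\xi^L$, when $\xi=0$, gives uniqueness.

For (1), put $V=\varepsilon\pa_i+\xi^L$. Away from the roots,
$$0=\cL_{\varepsilon\pa_i+\xi}\,\omega_\la=\cL_V\omega_\la+d_z(i_W\omega).$$
The same principle gives $\cL_V\omega_\la=0$ for all $\la$, as required.

In (2), the field $\xi^L$ is a symmetry by (1), and the first two identities follow from uniqueness. Write $\eta=(L-\la)W'+\eta^L$. Since $\eta$ and $\xi^L$ preserve $L$,
$$[\xi,\eta]=(L-\la)\bigl([W,\eta]+[\xi^L,W']\bigr)+[\xi^L,\eta^L],$$
which gives the third.
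\end{pf}

\head{3. Construction of the connection}

\begin{st}{Proposition 3.1} Assume isotriviality. Equation (4) has a flat solution in settings (A) and (R). It has one in setting (C) if the fields $A_a,B_a$ span a foliation of $N$.
\end{st}

\begin{pf} Let $Q=N\times U$, where $U$ is a small neighbourhood of $\la_0$ in the domain of the parameter. Let $\cV$ be the involutive bundle on $Q$ spanned by the $D_a(\la)$ and, in setting (C), also by $\pa_{\bar\la}$. In that setting $\cV+\bar\cV$ is spanned by the $A_a$, the $B_a$ and $TU$, so it is an involutive subbundle. By the theorems of Frobenius and Nirenberg, $\cV$ has a basis $E_1,\dots,E_e$ of coordinate fields $\pa/\pa t$ or $\pa/\pa\bar w$. The second kind occurs only in (C).

Let $\fg$ be the Lie algebra of germs of symmetries depending on $q\in Q$. In (C) the dependence on $q$, including $\la$, is now only required to be smooth. By (1), $\fj=(L-\la)\fg$ is an ideal. It is stable under $\cV$ and under the $\pa_i$. Multiplication by $L-\la$ is injective on $\fg$, since this operator is invertible on a dense set.

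Define $\theta:\cV\to\fg$ by $\theta(D_a(\la))=X_a$ and $\theta(\pa_{\bar\la})=0$. Its curvature is the tensor
$$F(E,E')=E\theta(E')-E'\theta(E)-\theta([E,E'])+[\theta(E),\theta(E')].$$
We have $F(D_a,\pa_{\bar\la})=0$ and, by (3), $F(D_a,D_b)=(L-\la)(B_aX_b-B_bX_a)$. Thus $F$ takes values in $\fj$.

A {\it gauge transformation} is a germ $\psi(q,z)$ of a family of local automorphisms of $(S,\omega,L)$, equal to the identity at the base point of $Q$. The substitution $z=\psi(q,z')$ turns $E+\theta(E)$ into $E+\theta'(E)$, where
$$d_z\psi\,(\theta'(E))=\theta(E)\circ\psi-E\psi .$$
It preserves $\fg$ and $\fj$. The property that $F$ takes values in $\fj$ is preserved by gauge transformations, and by adding elements of $\fj$ to the $\theta_l=\theta(E_l)$. We claim that these two operations reduce $\theta$ to zero.

Suppose inductively that $\theta_i=0$ and $E_i\theta_l=0$ for all $i<j$ and all $l$. By lemma A.1 of the appendix there is a gauge transformation with $E_j\psi=\theta_j\circ\psi$ and $E_i\psi=0$ for $i<j$. It makes $\theta_j=0$ and preserves the inductive hypothesis. Then, for $l>j$,
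$$E_j\theta_l=F(E_j,E_l)=(L-\la)W_l,\qquad W_l\in\fg .$$
Injectivity gives $E_iW_l=0$ for $i<j$. By lemma A.1 again, there is $V_l\in\fg$ with $E_jV_l=W_l$ and $E_iV_l=0$ for $i<j$. Replacing $\theta_l$ by $\theta_l-(L-\la)V_l$ completes the inductive step and proves the claim.

Let $\psi$ be the composite gauge transformation. For any vector field $E$ on $Q$ put $\Xi(E)=(E\psi)\circ\psi^{-1}$. This is a flat connection on $Q$ with values in $\fg$, and it agrees with the original $\theta$ on $\cV$ modulo $\fj$. Writing $\Xi_i=\Xi(\pa_i)$, we have, modulo $\fj$,
\begin{equation}
\pa_i\Xi_j-\pa_j\Xi_i+[\Xi_i,\Xi_j]\equiv0,\qquad \Xi(A_a)-\la\Xi(B_a)\equiv X_a .
\end{equation}

In setting (C) we also have $\Xi(\pa_{\bar\la})\in\fj$, so flatness gives $\pa_{\bar\la}\Xi_i=(L-\la)W_i$ with $W_i\in\fg$. Solve $\pa_{\bar\la}V_i=W_i$ in $\fg$ and replace $\Xi_i$ by $\Xi_i-(L-\la)V_i$. Now $\Xi_i$ is holomorphic in $\la$, and (5) still holds. The quotients by $L-\la$ implicit in (5) are then holomorphic in $\la$, by injectivity.

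In all three settings put $\Gamma_i=\Xi_i^L$. By lemma 2.1, the congruences (5) become the flatness of $\Gamma$ and equation (4).
\end{pf}

\head{4. Criteria for isotriviality}

We keep the settings (A), (R), (C). Lemma 2.1 turns isotriviality into a question about a single Poisson structure with parameters.

\begin{st}{Proposition 4.1} The factor of $\la_0$ is isotrivial if and only if, for each $i$, there is a family $\xi_i$ such that $\pa_i+\xi_i$ preserves $\Pi_\la$ for all $\la$ near $\la_0$. In particular it is isotrivial if $\Pi_\la$ is independent of $x$ in some fibre coordinates depending on $\la$.
\end{st}

\begin{pf} Necessity is clear. Conversely, the fields $\pa_i+\xi_i^L$ preserve both brackets. Composing their flows identifies the central fibre with all nearby fibres.
\end{pf}

\begin{st}{Lemma 4.1} Let $\Pi$ be a Poisson structure depending on parameters, one of which, $u$, vanishes at the base point. Suppose that, for each $j$ up to the dimension, the ideal of $j\times j$ minors of $\Pi$ is generated by a power of $u$. Then $\Pi=\sum u^{k_i}\pa_{p_i}\wedge\pa_{q_i}$ in suitable coordinates depending on the parameters.
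\end{st}

\begin{pf} Weinstein's splitting theorem \cite{W}, whose proof allows parameters, writes $\Pi$ as the product of a constant symplectic structure and a structure $\Pi'$ that vanishes at the base point. The hypothesis on minors passes to $\Pi'$. So $\Pi'=u^a\Pi''$, where $\Pi''$ is Poisson, is non-zero at the base point, and satisfies the same hypothesis. We conclude by induction on the dimension.
\end{pf}

The hypothesis holds if $\Pi=(R+u)\Pi^0$, with $\Pi^0$ invertible and $R$ nilpotent of constant Jordan type, because $R$ is then constant in a suitable frame.

We also consider {\it normal crossings}: near $(p,\la_0)$, $\varphi$ is a unit times a product $\varphi_1\cdots\varphi_e$ of functions that vanish there and have independent fibre differentials. Take $z_j=\varphi_j$ for $j\le e$. Hamiltonian flows preserve the degeneracy locus, so $\Pi_\la$ is tangent to each hypersurface $z_j=0$. Comparing Pfaffians shows that it is non-degenerate in the frame $z_j\pa/\pa z_j$ ($j\le e$), $\pa/\pa z_j$ ($j>e$). Hence $\omega_\la$ is a closed logarithmic form. Its {\it biresidue} $c_{jl}(x,\la)$ is the coefficient of $dz_j/z_j\wedge dz_l/z_l$ along $z_j=z_l=0$, which is constant in each fibre.

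\begin{st}{Proposition 4.2} The factor of $\la_0$ is isotrivial in each of the following cases:

(i) $L$ has constant Jordan type and a single eigenvalue $f$, which is constant;

(ii) $L$ has constant Jordan type and a single eigenvalue $f$, with $d_zf\neq0$;

(iii) $\varphi$ has normal crossings and the biresidues do not depend on $x$.
\end{st}

\begin{pf} (i) Apply lemma 4.1 with $u=f-\la$, and then proposition 4.1.

(ii) Put $u=f-\la$, $R=L-f$ and $\sigma_j=\omega(R^j\cdot,\cdot)$, and let $s$ be maximal with $R^s\ne0$. Then
$$\omega_\la=\sum_{j=0}^s(-1)^ju^{-j-1}\sigma_j .$$
The leading pole of $d_z\omega_\la=0$ gives $d_zf\wedge\sigma_s=0$. So $d_zf$ is in the image of $\sigma_j$ for every $j\le s$, and $d_zf\circ R=0$. It follows that $X=\La_1df$ is a symmetry of each fibre. The operator $\bar R$ induced on $\Ker d_zf/\langle X\rangle$ satisfies $\operatorname{rank}\bar R^j=\operatorname{rank}R^j-2$ for $j\le s$. Thus it has constant Jordan type, and $\bar R^s=0$.

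Take fibre coordinates $(y,u,\vartheta)$ with $X=\pa_\vartheta$. Since $\Pi_\la du=uX$,
$$\Pi_\la=V\wedge\pa_\vartheta+\bar\Pi,\qquad V=u\pa_u+Z,$$
where $Z$ and $\bar\Pi$ are tangent to the $y$-directions and independent of $\vartheta$. The Jacobi identity says that $\bar\Pi$ is Poisson and $V$-invariant. The bivector $\bar\Pi$ is $\bar R+u$ times an invertible one. By lemma 4.1 we may assume that $\bar\Pi=\sum u^{k_j}\pa_{p_j}\wedge\pa_{q_j}$, with $k_j\le s$.

If $s=0$ there are no variables $y$, and we are done. Otherwise, up to sign,
$$\omega_\la=\frac{du}u\wedge d\vartheta+\sum_ju^{-k_j}\Bigl(dp_j-Zp_j\frac{du}u\Bigr)\wedge\Bigl(dq_j-Zq_j\frac{du}u\Bigr).$$
At the base point $u^{s+1}\omega_\la=\pm\sigma_s\ne0$. Hence there is a pair $(p_j,q_j)$ with $k_j=s$ and, after a rotation of this pair, $Vq_j\neq0$.

The field $\dot Z=\pa_iZ$ preserves $\bar\Pi$, and $u^s\bar\Pi^{-1}$ is a closed form in $y$ without poles. So $\dot Z=u^{-s}\bar\Pi dh$ for a function $h$ without poles. Solve $Vg-sg=h$ with $g=0$ on $q_j=0$, and put $\xi=u^{-s}\bar\Pi dg$ for $u\ne0$. Then $\xi$ preserves $\bar\Pi$ and $[V,\xi]=\dot Z$. On $q_j=0$ we have $\xi=\pm(\pa g/\pa q_j)\pa_{p_j}$, which has no pole. Since $V$ is transverse to $q_j=0$ and tangent to $u=0$, the linear equation $[V,\xi]=\dot Z$ extends $\xi$ across $u=0$. Finally
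$$\cL_{\pa_i+\xi}\Pi_\la=(\dot Z+[\xi,V])\wedge\pa_\vartheta=0,$$
and proposition 4.1 applies.

(iii) This is the logarithmic Moser argument; compare \cite[lemma 3.6]{P}. In the coordinates above, $\beta=\pa_i\omega_\la$ is a closed logarithmic form with zero biresidues. If $h_t(z)=tz$, then $h_t^*\beta=O(t)$ in the logarithmic coframe. So $\beta=d_z\alpha$, where
$$\alpha=\int_0^1t^{-1}h_t^*(i_{\sum z_j\pa/\pa z_j}\beta)\,dt$$
is logarithmic. The field $\xi_i$ defined by $i_{\xi_i}\omega_\la=-\alpha$ has no poles, and $\pa_i+\xi_i$ preserves $\Pi_\la$.
\end{pf}

Biresidues are invariants, so at a normal crossing the condition in (iii) is also necessary.

\head{5. The local product theorem}

\begin{st}{Theorem 5.1} Let $p$ be any point of a bihamiltonian manifold. If the structure is holomorphic or real analytic, it splits at $p$ if and only if it is isotrivial at $p$.

The same equivalence holds in the $C^\infty$ category provided that:

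(a) the roots that are real at $p$ stay real near $p$;

(b) if there is a non-real root at $p$, then $\Ker\La(p)\cap\Ker\La_1(p)$ is spanned by the differentials at $p$ of common Casimirs of $\La$ and $\La_1$.
\end{st}

\begin{pf} We have seen that isotriviality is necessary. Assume it, and separate the roots as in section 2. By (a), each factor falls under (A), (R) or (C).

By (2), the annihilator in $T^*N$ of the span of the $A_a,B_a$ is the common kernel of $\La$ and $\La_1$. If (C) occurs, then by (b) and semicontinuity this span is the tangent bundle of the level sets of some common Casimirs, so it is a foliation. Proposition 3.1 therefore gives a flat solution of (4) on every factor. Their sum gives a splitting, by proposition 1.1.
\end{pf}

Thus isotriviality suffices for every $C^\infty$ structure whose roots are real near $p$. Condition (b) is automatic if there is no Kronecker block of dimension one at $p$.

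At a regular point in the sense of \cite{T2}, the Jordan type is locally constant, and so is the rank along $\cA_1$ of the differentials of the coefficients of $\varphi$. {\it Turiel's condition} says that, near $p$, the span of these differentials restricts injectively to $\cA_1$.

\begin{st}{Corollary 5.1} At a regular point, Turiel's condition is equivalent to isotriviality. It therefore implies splitting for analytic structures, and for $C^\infty$ structures that satisfy (b).
\end{st}

\begin{pf} Isotriviality implies the condition, since $\varphi$ then depends only on $z$. Conversely, at a regular point (a) holds and each factor has one eigenvalue $f$, of constant Jordan type. The differentials of these eigenvalues span the same complex space as those of the coefficients of $\varphi$. The $d_zf$ lie in distinct summands and have constant total rank, so each one vanishes nowhere or everywhere. In the second case Turiel's condition gives $df=0$. Now use (i) and (ii) of proposition 4.2.
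\end{pf}

This contains \cite[theorem 7.1]{T2}. At other points Turiel's condition is too weak: if $x$ is a Casimir and $L=xR$, with $R\ne0$ constant and nilpotent, then $\varphi$ is constant but the fibres are not isomorphic. Here are two criteria that do apply at non-regular points.

\begin{st}{Corollary 5.2} Assume (H).

(1) Suppose that, for every root $\la_0$ of $\varphi(p)$, the differential of the function $\varphi(\la_0)$ does not vanish on $\cA_1(p)$. Then an analytic structure splits at $p$. So does a $C^\infty$ structure that satisfies (b) and whose real roots at $p$ are simple.

(2) Suppose that the roots are real $C^\infty$ functions $f_1,\dots,f_m$ with independent differentials along $\cA_1$, and that $L$ is diagonalizable at every point. Then the structure splits at $p$, whatever coincidences occur among the $f_j(p)$.
\end{st}

\begin{pf} Use proposition 4.2 (iii). In (1) we have $e=1$, so there are no biresidues. In (2) we have $\varphi_j=f_j-\la$, and the biresidues vanish because at each point $\omega_\la$ has only simple poles in $\la$.
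\end{pf}

\head{6. Counter-examples}

From now on everything is $C^\infty$. We prove the following two theorems.

\begin{st}{Theorem 6.1} Fix a pair of bivectors on a real vector space. The following are equivalent.

(1) Every isotrivial germ whose value at the base point is isomorphic to this pair splits.

(2) Either all Kronecker blocks have dimension one; or all real roots are simple, and the pair does not have both a non-real root and a Kronecker block of dimension one.
\end{st}

\begin{st}{Theorem 6.2} (1) For every non-zero Kronecker germ $K$, some twist of $K\times\R^4$, in the sense of lemma 6.1, does not split.

(2) Let $S$ be a symplectic bihamiltonian germ at $s_0$. All isotrivial germs with fibre $S$ split if and only if every symmetry of $S$ lies, at each point near $s_0$, in the sum of the generalized eigenspaces of the real eigenvalues of $L$. If $S$ has no constant non-real root, this is equivalent to all roots being real near $s_0$.
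\end{st}

\head{6.1. Twisted products.}

Let $K$ be a Kronecker germ. Let $(Y_a)$ be a commuting frame of its $\cA_2$ that preserves both brackets, and let $A_a,B_a$ be the corresponding fields on $N$. Such a frame exists by section 1. Conversely, suppose that fields $A_a-\la B_a$ on $N$ commute and are independent for all $\la\in\C\cup\{\infty\}$. Then $\sum(A_a-\la B_a)\wedge Y_a$ is a Kronecker pencil on $N\times\R^k$, where the $Y_a$ are the coordinate fields of $\R^k$.

\begin{st}{Lemma 6.1} Let $\xi$ be a symmetry of $S$, and let $h_a$ be functions on $N$ with $A_ah_b=A_bh_a$ and $B_ah_b=B_bh_a$. Adding $\xi\wedge\sum h_aY_a$ to the bivector $\La$ of $K\times S$ gives a bihamiltonian structure, called a twist of $K\times S$. It is pointwise isomorphic to $K\times S$, and it is isotrivial with fibre $S$ and $X_a=h_a\xi$.
\end{st}

\begin{pf} The field $Y=\sum h_aY_a$ preserves the pencil of $K$, because the Lie derivative is $\pm\sum(D_b(\la)h_a)Y_b\wedge Y_a=0$. As $\xi$ preserves the pencil of $S$ and commutes with $Y$, the new pencil is Poisson.

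For generic $\la$, suppose that $(\alpha,\beta)\in T^*K\oplus T^*S$ lies in its kernel. Then $\Pi^K_\la\alpha\in\cA_2$, so $\alpha\in T^*N$. Hence $\alpha(Y)=0$, and so $\beta=0$. The kernels are therefore those of $K$. They determine the Kronecker blocks, $N$ and $P$. The brackets on $P$ are unchanged, and (2) holds with $X_a=h_a\xi$.
\end{pf}

\head{6.2. A real root that bifurcates.}

We use two kinds of germs $S_1$.

The first is $\C^2$ at the origin, with coordinates $(f,\vartheta)$, the form $\omega=2\operatorname{Re}(d\vartheta\wedge df)$, and $L$ equal to multiplication by $f$. At the origin it has two Jordan blocks of dimension 2 with eigenvalue 0.

The second is the space of pairs $(q,a)$ of real polynomials in $t$, with $q$ monic of degree $\mu\ge2$ and $\deg a<\mu$, at the point $(t^\mu,0)$. Where the roots $f_j$ of $q$ are distinct, put $\vartheta_j=a(f_j)$ and
$$\omega=\sum d\vartheta_j\wedge df_j,\qquad \omega(L\cdot,\cdot)=\sum f_j\,d\vartheta_j\wedge df_j .$$
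These are the differentials of the polynomial 1-forms
$$\delta q\mapsto-\sum\operatorname{Res}\,t^\varepsilon a\,\delta q\,q^{-1}dt,\qquad\varepsilon=0,1,$$
so they extend everywhere. The residue pairing is non-degenerate, so $\omega$ is symplectic. At $(t^\mu,0)$ the operator $L$ is multiplication by $t$ on two copies of $\R[t]/(t^\mu)$. This is one Jordan block of dimension $2\mu$. (The model is the cotangent lift of a companion operator; compare \cite[\S6.3]{BKM}.)

The first model has the same expression, with $(f_1,\vartheta_1)=(f,\vartheta)$ and $(f_2,\vartheta_2)$ its conjugate. In both models let $\xi$ be the symmetry with $\xi f_j=0$ and $\xi\vartheta_j=1$. Up to sign it is the hamiltonian field of $\sum f_j$.

Let $H$ be a first integral of the $A_a$. The functions $h_a=B_aH$ satisfy the hypothesis of lemma 6.1, because the $D_a(\la)$ commute.

\begin{st}{Lemma 6.2} If this twist of $K\times S_1$ splits, there is a smooth function $u(x,\zeta)$, holomorphic in $\zeta$ near $0\in\C$, such that $D_a(\zeta)u=0$ and $u(x,0)=H(x)$.
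\end{st}

\begin{pf} Let $\eta$ be a symmetry, and work where the $f_j$ are distinct. Then $\eta f_j=0$. Differentiating $d\vartheta_j\circ L=f_jd\vartheta_j$ along $\eta$ shows that $d(\eta\vartheta_j)$ is a combination of $df_j$ and $d\vartheta_j$. Now $\cL_\eta\omega=0$ gives
\begin{equation}
d(\eta\vartheta_j)\wedge df_j=0.
\end{equation}
It follows that any two symmetries commute. So a flat solution of (4) has the form $\Gamma=d_x\eta$, where $\eta$ is a symmetry depending on $x$, and
$$(A_a-LB_a)\eta=h_a\xi.$$

In the first model put $s_\zeta=(\zeta,0)$ and $c(x,\zeta)=(\eta\vartheta)(x,s_\zeta)$. In the second put $s_\zeta=((t-\zeta)(t-\bar\zeta)t^{\mu-2},0)$, and let $c(x,\zeta)$ be the value at $t=\zeta$ of the polynomial $(\eta a)(x,s_\zeta)$. In both cases $c$ is smooth for $\zeta$ in a full disc.

A non-real $\zeta$ is a simple root $f_j$ at $s_\zeta$, and there $c=\eta\vartheta_j$. By continuity the identities above hold near $s_\zeta$ for this $j$. Hence $D_a(\zeta)c=h_a$, and (6) gives $\pa c/\pa\bar\zeta=0$. Both equations persist for real $\zeta$. Take $u=H+\zeta c$.
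\end{pf}

\noindent{\bf Example.} On $\R^3$, with coordinates $(x_0,x_1,v)$, take the pencil $(\pa_1-\la\pa_0)\wedge\pa_v$. Twist its product with the first model by $H'(x_0)\,\xi\wedge\pa_v$. {\it This structure on $\R^7$ splits at the origin if and only if $H$ is real analytic near $0$.}

Sufficiency follows from theorem 5.1. Conversely, write the function of lemma 6.2 as $u=\sum u_l\zeta^l$, with $|u_l|\le C^{l+1}$. Then $\pa_1u_{l+1}=\pa_0u_l$, so $\pa_1^lu_l=H^{(l)}(x_0)$. Taking the $l$-th finite difference in $x_1$, with step $\delta/l$, gives $|H^{(l)}|\le C^{l+1}(2l/\delta)^l$. Hence $H$ is analytic.

\begin{st}{Lemma 6.3} For every $K$ with $k\ge1$, there is a first integral $H$ of the $A_a$ that has no extension $u$ as in lemma 6.2.
\end{st}

\begin{pf} The $A_a$ and the $B_a$ cannot span the same space at the base point, for otherwise the $D_a(\la)$ would be dependent for some $\la\in\C$. So, after renumbering, the $A_a$ have a first integral $y$ with $B_1y\ne0$. We look for $H=g(y)$.

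Suppose that $u=\sum u_l\zeta^l$ exists and that $|u|\le j$ for $|\zeta|\le1/j$. Then $|u_l|\le j^{l+1}$ and $A_1u_{l+1}=B_1u_l$. For a test function $\rho$ put $I_l(\rho)=\int u_le^{-i\nu y}\rho\,dx$. Integration by parts gives
$$i\nu I_l(\rho)=I_{l+1}(A_1^t\rho')-I_l(B_1^t\rho'),\qquad\rho'=\rho/B_1y .$$
Iterating, we find for every integer $r$
\begin{equation}
\Bigl|\int g(y)e^{-i\nu y}\rho\,dx\Bigr|\le C(\rho,j,r)\,\nu^{-r}\qquad(\nu\ge1),
\end{equation}
with constants that do not depend on $g$.

Choose non-zero test functions $\rho_j\geq0$ whose supports shrink to the base point. Let $G_j$ be the set of $g\in C^\infty(\R)$ that satisfy (7) for $\rho=\rho_j$ and all $r$. Every $g$ for which $u$ exists belongs to some $G_j$.

The set $G_j$ is closed, convex and symmetric. If it had interior points, it would contain $\nu^{-r}\cos\nu y$ for some $r$ and all large $\nu$. But $\int\cos(\nu y)e^{-i\nu y}\rho_j\,dx$ tends to $\frac12\int\rho_j\,dx\ne0$, which contradicts (7) with exponent $r+1$. By Baire's theorem some $g$ lies in no $G_j$.
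\end{pf}

\head{6.3. Non-real roots.}

We adapt the non-solvability argument of Grushin and Nirenberg (see \cite{N2}). In the plane $(\tau,y)$ choose disjoint closed discs $\Delta_n\subset\{\tau>0\}$, with centres $(\tau_n,0)$ tending to the origin. Fix a smooth function $g\ge0$ on the plane, zero outside the discs and not identically zero on any of them.

\begin{st}{Lemma 6.4} Let $T$ be an endomorphism, with no real eigenvalue, of a real vector space $E$, and let $v\in E$. Let $\Phi$ be an $E$-valued function near the origin of the half-plane $\tau\ge0$, continuous, smooth for $\tau>0$, and zero on $\tau=0$. If
$$(\pa_y-T\pa_\tau)\Phi=(\pa_yg)v+gb$$
with $b$ bounded, then $v=0$.
\end{st}

\begin{pf} Triangularize $T$ over $\C$. Outside the discs, one component of $\Phi$ is holomorphic in $\tau+ty$ for an eigenvalue $t$. It vanishes on a boundary segment, so it vanishes on the connected complement of the discs. By induction all the components do.

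The matrix $y+T^{-1}(\tau-\tau_n)$ commutes with $T$ and is killed by $\pa_y-T\pa_\tau$. Multiply the equation by it and integrate over $\Delta_n$. This gives
$$0=-v\int_{\Delta_n}g+O(\operatorname{diam}\Delta_n)\int_{\Delta_n}g .$$
Letting $n\to\infty$ gives $v=0$.
\end{pf}

For $j\ge2$ let $K_j$ be the Kronecker germ at the origin given, in coordinates $(x_0,\dots,x_j,y)$ on $N$, by
$$A_1=\pa_1+x_0\pa_y,\qquad A_a=\pa_a\ \ (2\le a\le j),\qquad B_a=\pa_{a-1}\ \ (1\le a\le j).$$
Put $h=x_0\,g(x_0^2/2,y)$ for $x_0\ge0$, and $h=0$ for $x_0\le0$. Let $K_1$ be given on $N=\C\times\R$ by Lewy's operator $A_1-iB_1=\pa_{\bar w}+iw\pa_y$, and put $h=g(|w|^2,y)$. At the origin, $K_j$ has two blocks, of dimensions $2j+1$ and $1$. In each case $h_1=h$ and $h_a=0$ ($a\ge2$) satisfy the hypothesis of lemma 6.1.

\begin{st}{Lemma 6.5} Suppose that this twist of $K_j\times S$, by a symmetry $\xi$, splits. Then the following holds at every $s\in S$ close to $s_0$. Let $\pi:T_sS\to E$ be linear, with $\pi L=T\pi$, where $T$ has no real eigenvalue. Assume that $2\le\dim E\le j$, or that $j=1$, $E=\C$ and $T=i$. Then $\pi\xi(s)=0$.

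The same is true if $K_j$ is multiplied by a constant Kronecker structure.
\end{st}

\begin{pf} Let $\Gamma$ be a flat solution of (4), and put $\eta=\Gamma(\pa_y)$. The field $\pa_y$ commutes with the $A_a$ and $B_a$. So flatness, (1) and (4) give
$$(A_a-LB_a)\eta=\pa_yX_a-[X_a,\eta].$$
Put $c(x)=\pi\eta(x,s)$, $v=\pi\xi(s)$ and $b(x)=-\pi[\xi,\eta](x,s)$. Then
$$(A_1-TB_1)c=(\pa_yh)v+hb,\qquad(A_a-TB_a)c=0\quad(2\le a\le j).$$
If there is an additional Kronecker factor, set its variables to zero.

For $j=1$ put $\Phi(\tau,y)=\frac1{2\pi}\oint_{|w|^2=\tau}c\,dw$. By Stokes' formula, $(\pa_y-i\pa_\tau)\Phi$ is the mean of $(\pa_{\bar w}+iw\pa_y)c$ over the circle. Lemma 6.4 gives $v=0$.

For $j\ge2$ we have $\pa_ac=T^{a-1}\pa_1c$ for $a\ge1$. Choose real numbers $\kappa_a$ with $1+\sum_{a=1}^j\kappa_aT^a=0$, and let $\tilde c(x_0,y)$ be the restriction of $c$ to the plane $x_a=\kappa_ax_0$. On this plane $T\pa_0\tilde c=T\pa_0c-\pa_1c$, so
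$$(x_0\pa_y-T\pa_0)\tilde c=(\pa_yh)v+hb .$$
Lemma 6.4 now applies to $\Phi(\tau,y)=\tilde c(\sqrt{2\tau},y)-\tilde c(-\sqrt{2\tau},y)$.
\end{pf}

\head{6.4. Proofs of the two theorems.}

\begin{pf}[Proof of theorem 6.1] Assume (2). If all blocks have dimension one, then $k=0$ and $\Gamma=0$ solves (4). In the other case, (a) holds because simple real roots stay real, and (b) holds trivially. So theorem 5.1 gives (1).

Suppose that (2) fails. Then there is a Kronecker block of dimension at least 3, and one of two situations occurs.

{\it There is a multiple real root}, which we may take to be $0$. The symplectic factor is then the value at the base point of $S_1\times S_2$, where $S_1$ is one of the two models and $S_2$ has constant coefficients. Take for $K$ the constant structure with the given blocks, and twist $K\times S_1\times S_2$ with the function $H$ of lemma 6.3. The spectra of $S_1$ and $S_2$ are disjoint on a dense set, so every symmetry of the product is a sum of symmetries of the factors. A flat solution of (4) would therefore give one for $S_1$, contrary to lemmas 6.2 and 6.3.

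{\it There are a non-real root and a block of dimension one.} We may take the root to be $i$. Choose $S$ with constant coefficients, a complex covector $\pi\neq0$ with $\pi L=i\pi$, and a constant field $\xi$ with $\pi\xi\ne0$. The Kronecker part is the value at the origin of the product of some $K_j$ and a constant structure. By lemma 6.5 the corresponding twist does not split.
\end{pf}

In the second situation the base point is regular and Turiel's condition holds. The smallest of these examples has dimension 8.

\medskip
\begin{pf}[Proof of theorem 6.2] Part (1) follows from lemmas 6.2 and 6.3, with the first model.

For (2), suppose that a symmetry $\xi$ leaves the sum of the real generalized eigenspaces at points $s$ arbitrarily close to $s_0$. Apply lemma 6.5 with $j=\dim S$, taking for $\pi$ the quotient of $T_sS$ by that sum. It shows that the twist of $K_j\times S$ does not split.

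Conversely, suppose that no symmetry does so. The hamiltonian fields of $\tr L^r$, $1\le r\le 2m$, are symmetries, because $d\tr L^r\circ L$ is closed \cite[lemma 1.2]{T2}. Near any point $s$ close to $s_0$, write $S=S'\times S''$, where $S''$ carries the roots that are non-real at $s$. These fields have no component along $S''$, so the characteristic polynomial of $S''$ is locally constant. Hence the set on which a given non-real number is a root is open and closed. Thus all non-real roots near $s_0$ are constant. This proves (a), and also the last assertion of the theorem.

Now take any isotrivial germ with fibre $S$. On a factor with non-real roots, the components of the $X_a(x)$ are holomorphic and vanish near $s_0$, so they vanish and $\Gamma=0$ solves (4). The other factors are in setting (R). Propositions 3.1 and 1.1 give the splitting.
\end{pf}

\head{Appendix: A $\bar\pa$-equation for automorphisms}

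We use the notation of the proof of proposition 3.1.

\begin{st}{Lemma A.1} Let $E_1,\dots,E_j$ be distinct fields $\pa/\pa t$ or $\pa/\pa\bar w$ of a coordinate system on $Q$. Let $\xi\in\fg$ satisfy $E_i\xi=0$ for $i<j$. Then there are $V\in\fg$ and a gauge transformation $\psi$, both killed by the $E_i$ with $i<j$, such that $E_jV=\xi$ and $E_j\psi=\xi\circ\psi$.
\end{st}

\begin{pf} If $E_j=\pa/\pa t$, take $V=\int_0^t\xi\,dt$, and take for $\psi$ the flow of the time-dependent field $\xi$.

Let $E_j=\pa/\pa\bar w$, with the base point at $w=0$, $z=0$. Choose a cut-off function $\rho(w)$, with $0\le\rho\le1$, supported in $|w|<\varepsilon$ and equal to 1 near $0$. Let
$$\mathcal Cf(w)=\frac1\pi\int\frac{f(w')}{w-w'}\,dA(w')$$
be the Cauchy transform. On functions supported in $|w|\le\varepsilon$ its norm for the uniform topology is at most $2\varepsilon$. Since the conditions defining a symmetry are linear and involve only the variables $z$, we can take $V=\mathcal C(\rho\xi)$.

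For $z$ in a fixed small ball, consider the equation
$$\psi=z+\mathcal C(\rho\;\xi\circ\psi)$$
for a bounded continuous function $\psi$ of $w\in\C$, the other variables being parameters. For small $\varepsilon$ the contraction principle gives a unique solution with $\psi-z=O(\varepsilon)$. It depends smoothly on the parameters. It is holomorphic in $z$ and in each parameter in which $\xi$ is holomorphic, and it is independent of each parameter absent from $\xi$. We have $\pa_{\bar w}\psi=\rho\,\xi\circ\psi$. Elliptic regularity, applied to this equation and to its derivatives in the parameters, shows that $\psi$ is smooth in all variables. Moreover $\psi\to z$ uniformly as $w\to\infty$.

Let $\sigma$ be $\omega$ or $\omega(L\cdot,\cdot)$, and pull it back by $\psi$ with respect to $z$. Then
$$\pa_{\bar w}(\psi^*\sigma)=\rho\,\psi^*(\cL_\xi\sigma)=0,$$
and $\psi^*\sigma\to\sigma$ as $w\to\infty$. By Liouville's theorem $\psi^*\sigma=\sigma$. So $\psi$ is a family of local automorphisms. It remains to compose it on the right with the inverse of its value at the base point of $Q$, which is defined near $z=0$ when $\varepsilon$ is small.
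\end{pf}

\end{document}
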